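\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{On the optimal exponent in Busemann's theorem for $p$-convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Yaskin and Zvavitch proved that the intersection body of a symmetric $p$-convex body in $\R^n$ is $q$-convex with $1/q=(1/p-1)(n-1)+1$, and left open whether this exponent is optimal. We show that it is not optimal for any $n\ge3$ and $0<p<1$. We determine the amount by which $1/q$ can be lowered, for all $n$ and $p$, up to a factor $C^{1/p}$ with $C$ absolute. For fixed $p$ this amount is asymptotic to $C_p\,n^{1/2-1/p}$, and we compute $C_p$.
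\end{abstract}

\maketitle

\section{Introduction and Notations}

Let $0<p\le1$. A compact set $K\subset\R^n$ with nonempty interior is a {\em $p$-convex body} if $(1-t)^{1/p}x+t^{1/p}y\in K$ for all $x,y\in K$ and $t\in[0,1]$. Our bodies are symmetric about the origin, and then the condition says that the {\em Minkowski functional} of $K$ satisfies $\|x+y\|_K^p\le\|x\|_K^p+\|y\|_K^p$. The {\em intersection body} $IK$, introduced by Lutwak \cite{Lu}, is given by
$$
\|v\|_{IK}=\frac{|v|}{|K\cap v^\perp|},\qquad v\ne0 .
$$
We write $|\cdot|$ for the Euclidean norm and for volume in the appropriate dimension. The letters $c,C$ stand for positive absolute constants that may change from line to line. Background on intersection bodies can be found in \cite{Ga}.

By a theorem of Busemann \cite{Bu}, $IK$ is convex whenever $K$ is symmetric and convex. To describe what happens for $p<1$, let $q(n,p)$ be the largest $q\le 1$ such that $IK$ is $q$-convex for every symmetric $p$-convex body $K\subset\R^n$, and define $\delta(n,p)$ by
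$$
\frac1{q(n,p)}=\Big(\frac1p-1\Big)(n-1)+1-\delta(n,p).
$$
The following is due to Kim, Yaskin and Zvavitch \cite[Theorems 3 and 4]{KYZ}.

\begin{theorem}
For $n\ge 2$ and $0<p\le1$ one has $0\le\delta(n,p)\le\log_2(n-1)$. Moreover, $\delta(n,p)\to0$ as $p\to1$ with $n$ fixed.
\end{theorem}

A complex analogue was studied in \cite{HHW}, and the effect of $I$ on the convexity of bodies of revolution in \cite{AK}. We know of no later improvement of either bound. Since $\delta=0$ when $n=2$ or $p=1$, we assume from now on that $n\ge3$ and $p<1$. The question left open in \cite{KYZ} is this.

{\it Is $\delta(n,p)=0$? If not, how large is it?}

Throughout the paper we put
$$
a=\frac1p,\qquad m=n-2,\qquad \ka=(1-p)m,\qquad Q_0=a(1+\ka)=\Big(\frac1p-1\Big)(n-1)+1,
$$
and
$$
\Phi(n,p)=\begin{cases}\ka^2,&\ka\le2,\\ \sqrt\ka\,N^{-1/p},&\ka>2,\end{cases}
\qquad\mbox{where } N=\min\{m,\ka\log\ka\}.
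$$

In Section 2 we prove that $\delta(n,p)\ge c^{1/p}\Phi(n,p)$, so the exponent of \cite{KYZ} can always be improved. In Section 3 we construct bodies showing that the improvement has the right size:
$$
c^{1/p}\,\Phi(n,p)\le\delta(n,p)\le C^{1/p}\,\Phi(n,p)\qquad\mbox{for all } n\ge3,\ 0<p<1 .
$$
The same bodies give $\delta(n,p)<\log_23$ in every dimension. In Section 4 we find the exact asymptotics for fixed $p$ and $n\to\infty$:
$$
\delta(n,p)\sim C_p\,n^{\frac12-\frac1p},\qquad
C_p=\frac{(2p)^{1/p}\,\Gamma(1+1/p)}{\log2}\sqrt{\frac{1-p}{2\pi}} .
$$
For instance, $1/q(n,\frac12)=n-(1+o(1))\,n^{-3/2}/(\sqrt\pi\log2)$. We do not obtain a formula for $\delta(n,p)$ at an individual pair $(n,p)$. Section 5 carries the new exponent over to log-concave measures.

Our starting point is Busemann's transportation argument, in the form given in \cite{MP} and adapted to $p<1$ in \cite{KYZ}. That argument works with half-sections. When it is close to equality, most of their volume lies away from the origin. The symmetry of $K$ then forces a cusp of extra volume near the origin, which the transportation does not count. We measure this cusp.

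\section{Improving the exponent}

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ such that, for every symmetric $p$-convex body $K\subset\R^n$, the body $IK$ is $q$-convex with
$$
q=\Big[\Big(\frac1p-1\Big)(n-1)+1-c^{1/p}\,\Phi(n,p)\Big]^{-1}.
$$
\end{theorem}

We first fix the setting, which is used again in Section 4. Let $v_1,v_2$ be linearly independent, $v_3=v_1+v_2$, and $E=\{v_1,v_2\}^\perp$. Let $u_i$ be the image of $v_i$ under a fixed rotation of the plane $E^\perp$ by a right angle. For $x\in E^\perp$ and $i=1,2,3$ put
$$
f(x)=|K\cap(x+E)|,\qquad f_i(r)=f(ru_i),\qquad F_i(r)=\int_0^rf_i,\qquad A_i=\int_0^\infty f_i .
$$
The function $f$ is even and upper semicontinuous, and $\|v_i\|_{IK}=1/(2A_i)$. We may assume that $f(0)=1$ and $A_1\le A_2$. Given $0\le\Delta\le\min\{1,a\ka/2\}$, let
$$
Q=Q_0-\Delta,\qquad A=\big(A_1^{-1/Q}+A_2^{-1/Q}\big)^{-Q},\qquad \theta_i=(A/A_i)^{1/Q}\quad(i=1,2).
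$$
Then $\theta_1+\theta_2=1$, $\theta_2\le1/2$, $Q\ge a\ka$ and $Q\ge a+a\ka/2$. We also put
$$
\sigma=(A_1/A_2)^p=(\theta_2/\theta_1)^{pQ}\le1.
$$
The body $IK$ is $(1/Q)$-convex if and only if $A_3\ge A$ for all choices of $v_1,v_2$.

Let $H(\la)=-\la\log\la-(1-\la)\log(1-\la)$ and $\psi(\la)=\la\log(e/\la)$. On $[0,1]$ the function $\psi$ is increasing and concave, $H\le\psi$, and $\psi(\la\la')\le\psi(\la)\psi(\la')$.

Suppose that $f(x),f(y)>0$ and $z=(1-\la)^ax+\la^ay$, where $0\le\la\le1$. By $p$-convexity and the Brunn--Minkowski inequality,
\begin{equation}\label{bm}
f(z)^{1/m}\ge(1-\la)^af(x)^{1/m}+\la^af(y)^{1/m}.
\end{equation}
Applying the arithmetic-geometric mean inequality, or dropping the last term, we get
\begin{equation}\label{bm2}
f(z)\ge e^{-a\ka H(\la)}f(x)^{1-\la}f(y)^\la,\qquad f(z)\ge(1-\la)^{am}f(x).
\end{equation}
The choices $y=-x$ and $y=0$ in \eqref{bm} give
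\begin{equation}\label{mon}
f_i(r)\ge\max\{2^{-a\ka},(r/s)^m\}\,f_i(s),\qquad 0\le r\le s,\quad s>0.
\end{equation}
In particular, $f\le2^{a\ka}$.

For $i=1,2$ and $0<t<1$ define $r_i(t)$ by $F_i(r_i(t))=tA_i$. By \eqref{mon}, $r_i$ is locally Lipschitz and $f_i(r_i)r_i'=A_i$ almost everywhere. Set
$$
\xi_i(t)=\log\big(\theta_i\,r_i(t)^p\big).
$$
Multiplying $v_1$ and $v_2$ by a common factor, we arrange that $\xi_2(1/2)=0$. Finally, let $s_i=\max\{s: f_i(s)\ge e^{-Q_0}\}$, which is positive by \eqref{bm2}, and consider the increasing function
$$
\Omega(\la)=\min\{a\ka H(\la)+3Q_0\la,\ 2am\la\},\qquad 0\le\la\le1/2 .
$$

\begin{lemma}\label{le:basic}
For $i=1,2$ and $0<\la\le1/2$ the following hold.

{\rm (i)} $e^{-2Q_0}\le A_i/s_i\le e^{CQ_0}$ and $r_i(1/2)\le C^as_i$.

{\rm (ii)} $\int_0^1(r_1(t)/r_2(t))^p\,dt\le\Lambda\sigma$, where $\Lambda=e^{C(1+\ka)}$.

{\rm (iii)} $|\log f_i(r)|\le\Omega(\la)$ for $0\le r\le\la^as_i$.

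{\rm (iv)} $f_3((1-\la)^ar)\ge e^{-\Omega(\la)}f_1(r)$ for $0\le r\le\la^as_2$.
\end{lemma}

\begin{proof}
By \eqref{mon}, $e^{-2Q_0}\le f_i\le e^{Q_0}$ on $[0,s_i]$. If $r>s>s_i$ and $f_i(r)>0$, then \eqref{bm2} with $x=0$ gives $e^{-Q_0}>f_i(s)\ge2^{-a\ka}f_i(r)^{(s/r)^p}$. Hence
$$
f_i(r)\le\exp\big(-Q_0(r/s_i)^p/4\big),\qquad r>s_i .
$$
Since $Q_0\ge a$ and $\int_0^\infty(1+u)e^{-au^p/8}du\le C^a$, it follows that, for $T\ge1$,
$$
A_i\le e^{CQ_0}s_i,\qquad\int_0^\infty rf_i(r)\,dr\le e^{CQ_0}s_i^2,\qquad\int_{Ts_i}^\infty f_i\le C^ae^{-Q_0T^p/8}s_i .
$$
The last quantity is at most $A_i/2$ when $T^p$ is a large absolute constant. This proves (i).

If $r_1(t)\le s_1$, then $r_1(t)/t\le e^{2Q_0}A_1$. Otherwise $t\ge e^{-2Q_0}s_1/A_1\ge e^{-CQ_0}$. Also, $\int_0^1r_1\,dt=A_1^{-1}\int_0^\infty rf_1\,dr\le e^{CQ_0}A_1$. As $r_2(t)\ge te^{-Q_0}A_2$, we obtain $\int_0^1r_1/r_2\le e^{CQ_0}A_1/A_2$, and (ii) follows from Jensen's inequality.

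If $f(x)>0$ and $y=su_j$ with $|s|\le s_j$, then $f(y)/f(x)\ge e^{-3Q_0}$. So \eqref{bm2} gives
$$
f\big((1-\la)^ax+bu_j\big)\ge e^{-\Omega(\la)}f(x),\qquad|b|\le\la^as_j .
$$
For (iii), take $j=i$ and $(x,b)=(0,r)$ or $(ru_i,-(1-\la)^ar)$. For (iv), take $j=2$ and $(x,b)=(ru_1,(1-\la)^ar)$.
\end{proof}

We now recall the computation from \cite{KYZ}, allowing a shift between the two parameters. Fix $\zeta\in(-1,1)$, and evaluate $r_1$ at $t$ and $r_2$ at $t+\zeta$. Put
$$
r_3=(r_1^{-p}+r_2^{-p})^{-a},\qquad \la_i=(r_3/r_i)^p,\qquad G(t)=f_3(r_3)\,r_3'/A .
$$
Then $\la_1+\la_2=1$, $r_3u_3=\la_1^ar_1u_1+\la_2^ar_2u_2$, and
$$
r_3'=\la_1^{a+1}r_1'+\la_2^{a+1}r_2'\ge e^{-aH(\la_2)}(r_1')^{\la_1}(r_2')^{\la_2}.
$$
Together with \eqref{bm2} and $A_i=\theta_i^{-Q}A$, this yields, almost everywhere,
\begin{equation}\label{tr}
\log G\ge-Q_0H(\la_2)-Q\sum_{i=1}^2\la_i\log\theta_i=QD-\Delta H(\la_2),
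\end{equation}
where $D=\sum\la_i\log(\la_i/\theta_i)\ge2(\la_2-\theta_2)^2$ by Pinsker's inequality. In particular, $G\ge2^{-\Delta}$. By a change of variables, $\int G\,dt\le A_3/A$.

Unless stated otherwise, we take $\zeta=0$. Since $\la_2\le(r_1/r_2)^p$, Lemma \ref{le:basic}(ii) and the concavity of $\psi$ give
\begin{equation}\label{ent}
\int_0^1H(\la_2)\,dt\le\psi(\min\{1,\Lambda\sigma\})\le\min\big\{\Lambda\psi(\sigma),\,2\sqrt{\Lambda\sigma}\big\}.
\end{equation}

\begin{lemma}\label{le:conc}
Suppose that $\ka\ge4$ and $A_3<A$. Then $\theta_2\ge c$ and
\begin{equation}\label{close}
c\ka\int_0^1\min\{1,(\xi_1-\xi_2)^2\}\,dt\le2^\Delta-1 .
\end{equation}
Moreover, if $2e^{-c\ka}\le\eta\le1/2$, then
\begin{equation}\label{conc}
|\xi_i(t)|\le C\sqrt{\log(2/\eta)/\ka}\qquad\mbox{for }\eta\le t\le1-\eta,\quad i=1,2.
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality, $\int_0^1\log G<0$. Since $-\sum\la_i\log\theta_i\ge-\log\theta_1\ge\theta_2$ and $Q\ge Q_0/2$, inequalities \eqref{tr} and \eqref{ent} give $\theta_2\le4\sqrt{\Lambda\sigma}$. But $\sigma\le(2\theta_2)^\ka$. So $\theta_2^2\le(C\theta_2)^\ka$, and hence $\theta_2\ge c$.

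Now $\la_2/\la_1=(\theta_2/\theta_1)e^{\xi_1-\xi_2}$, so for every shift $\zeta$,
$$
G(t)\ge2^{-\Delta}\exp\big(c\ka\min\{1,(\xi_1(t)-\xi_2(t+\zeta))^2\}\big).
$$
With $\zeta=0$ this gives \eqref{close}. Next let $\{i,j\}=\{1,2\}$ and $d=(\xi_j(1-\eta)-\xi_i(\eta))_+$. One of the shifts $\zeta=\pm(1-\eta)$ pairs the values of $\xi_i$ on $(0,\eta)$ with those of $\xi_j$ on $(1-\eta,1)$. Therefore
$$
1>\frac\eta2\exp\big(c\ka\min\{1,d^2\}\big).
$$
In the stated range of $\eta$ this forces $d^2\le\log(2/\eta)/(c\ka)$. By monotonicity, the same bound holds for $(\xi_1(t)-\xi_2(t'))^2$ for all $t,t'\in[\eta,1-\eta]$. As $\xi_2(1/2)=0$, we get \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We must show that $A_3\ge A$ for $\Delta=c^a\Phi(n,p)$. This value satisfies $\Delta\le\min\{1,a\ka/2\}$ if $c$ is small. Let $\ka_0$ be a large absolute constant.

\smallskip
\noindent{\it Case 1: $\ka\ge\ka_0$.} Suppose that $A_3<A$. By Lemma \ref{le:conc} with $\eta=1/4$, we have $r_i(1/2)\ge c^a$ for $i=1,2$, and $r_2(3/4)-r_2(1/4)\le C^a/\sqrt\ka$. Thus $s:=\min\{s_1,s_2\}\ge c^a$ by Lemma \ref{le:basic}(i). Since $f_2\le2^{a\ka}$,
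\begin{equation}\label{Asmall}
A=\theta_2^QA_2\le2^{-a\ka}A_2\le2\big(r_2(3/4)-r_2(1/4)\big)\le C^a/\sqrt\ka .
\end{equation}
Let $\om=1/(4N)$ and $b=\om^as$. For either value of the minimum defining $N$, we have $\Omega(2\om)\le Ca$. Every $r\in[0,b]$ equals $(1-2\om)^ar'$ with $r'\le(2\om)^as$. So Lemma \ref{le:basic}(iii),(iv) give $f_3(r)\ge c^a$, and $F_3(b)\ge c^ab$.

Choose $\tau$ with $r_3(\tau)=b$. This is possible because $r_3(0^+)=0$ and $r_3(1^-)\ge2^{-a}s>b$. For one of the indices $i=1,2$ we have $r_i(\tau)\le2^ab=(2\om)^as$. For that index, Lemma \ref{le:basic}(iii) gives
$$
\tau A=\theta_i^QF_i(r_i(\tau))\le(1-c)^{a\ka}C^ab\le F_3(b)/2,
$$
provided $\ka_0$ is large enough. We fix such a $\ka_0$. Then
$$
A>A_3\ge F_3(b)+(1-\tau)2^{-\Delta}A\ge A+F_3(b)/2-\Delta A .
$$
By \eqref{Asmall}, $\Delta>F_3(b)/(2A)\ge c^a\sqrt\ka\,N^{-a}$. This is a contradiction if the constant in the definition of $\Delta$ is small enough.

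\smallskip
\noindent{\it Case 2: $\ka\le\ka_0$.} Here $\Phi\le\ka^2$ and $\Lambda\le C$. Let $\eps>0$ be a small absolute constant, to be fixed below, with $e^{2\eps\ka_0}\le2$. Take $\om=c_1\ka$, where $c_1=c_1(\eps)$ is so small that $\om\le1/4$ and
\begin{equation}\label{om}
\Omega(2\om y)\le\eps a\ka\,\psi(y),\qquad0<y\le1 .
\end{equation}
This is possible since $\Omega(2\om y)\le a\ka\psi(2\om)\psi(y)+6a(1+\ka_0)c_1\ka y$. In particular, $\Omega(\om)\le\eps a\ka$.

Let $\tau=\min_{i=1,2}F_i(\om^as_i)/A_i$, and evaluate $r_1,r_2,r_3$ at $\tau$. Then $r_i\le\om^as_i$ for $i=1,2$, and Lemma \ref{le:basic}(iii) gives
$$
\ell:=(r_1/r_2)^p\le e^{2\eps\ka}\sigma\le\min\{2,1+4\eps\ka\}\,\sigma .
$$
Put $\alpha=(1-\om\ell)^a$ and $\gamma=r_3/(\alpha r_1)$. We have $\alpha\gamma=(1+\ell)^{-a}$, and $\gamma\le1$ because $\om(1+\ell)\le1$. Also $r_1=\ell^ar_2\le(\om\ell)^as_2$. Hence Lemma \ref{le:basic}(iv) with $\la=\om\ell$, together with \eqref{om}, gives
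\begin{equation}\label{F3}
F_3(r_3)\ge\alpha\,e^{-\eps a\ka\psi(\sigma)}F_1(\gamma r_1).
\end{equation}

We estimate $F_1(\gamma r_1)$ in two ways. First, Lemma \ref{le:basic}(iii) shows that $F_1(\gamma r_1)\ge e^{-2\eps a\ka}\gamma F_1(r_1)$. Second, by \eqref{mon},
$$
sf_1(s)\le\min\{m+1,2^{a\ka}\}F_1(s)\le(1+C\ka)F_1(s),\qquad s>0 .
$$
Here we used $m\le2\ka$ if $p\le1/2$, and $2^{a\ka}\le4^\ka$ otherwise. Integrating, we find
$$
F_1(\gamma r_1)\ge\gamma^{1+C\ka}F_1(r_1)\ge e^{-2Ca\ka\sigma}\gamma F_1(r_1),
$$
with $C$ independent of $\eps$. Note that $\min\{\eps,\sigma\}\le\psi(\sigma)/\log(e/\eps)$ and $\alpha\gamma\ge(1+\sigma)^{-a}e^{-4\eps a\ka\sigma}$. We insert the better of the two estimates in \eqref{F3}, and fix $\eps$ so small that
$$
F_3(r_3)\ge\tau A_1(1+\sigma)^{-a}e^{-a\ka\psi(\sigma)/8}.
$$

Next, $A_1=Ae^{\phi(Q)}$, where $\phi(x)=x\log(1+\sigma^{a/x})$. For $x\ge a$ and $y=\sigma^{a/x}\in[\sigma,1]$,
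$$
\phi'(x)=\log(1+y)+\frac y{1+y}\log\frac1y\ge\frac{\psi(y)}2\ge\frac{\psi(\sigma)}2 .
$$
As $Q-a\ge a\ka/2$, we get $A_1(1+\sigma)^{-a}\ge Ae^{a\ka\psi(\sigma)/4}$. Consequently $F_3(r_3)\ge\tau A(1+a\ka\psi(\sigma)/8)$. On $(\tau,1)$ we use $G\ge1-\Delta H(\la_2)$ and \eqref{ent}, and arrive at
$$
\frac{A_3}A\ge1+\Big(\frac{\tau a\ka}8-\Delta\Lambda\Big)\psi(\sigma).
$$
Finally, $\tau\ge\om^ae^{-CQ_0}\ge c^a\ka^a$ by Lemma \ref{le:basic}(i), and $\ka^{a-1}\ge(1-p)^{(1-p)/p}\ge1/e$. Thus $A_3\ge A$ whenever $\Delta\le c^a\ka^2$ with $c$ small enough.
\end{proof}

\section{Sharpness of the new exponent}

\begin{theorem}\label{th:upper}
For all $n\ge3$ and $0<p<1$,
$$
\delta(n,p)\le C^{1/p}\,\Phi(n,p)\qquad\mbox{and}\qquad\delta(n,p)\le-\log_2\big(1-(2/3)^{1/p}\big)<\log_23 .
$$
For fixed $p$, one has $\limsup_{n\to\infty}n^{1/p-1/2}\,\delta(n,p)\le C_p$.
\end{theorem}

\begin{proof}
As in \cite{KYZ}, the example is the $p$-convex hull of a few convex pieces, but the pieces are different. Fix $\beta\in[1-p,1]$ and let $R=\beta^{-a}$. The function
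$$
h(r)=ar^{1-p}-(a-1)r
$$
is concave and nonnegative on $[0,R]$, with maximum $h(1)=1$. In $\R^2\times\R^m$ let $B_1,\dots,B_4$ be the convex sets
$$
\{(re,z):0\le r\le R,\ |z|\le h(r)\},\qquad e=\pm e_1,\ \pm e_2,
$$
and define
$$
K=\Big\{\sum_{j=1}^4t_j^ax_j:\ x_j\in B_j,\ t_j\ge0,\ \sum_{j=1}^4t_j\le1\Big\}.
$$
This set is compact and symmetric, and has nonempty interior. It is $p$-convex because each $B_j$ is convex and $s\mapsto s^p$ is subadditive. Take $E=\R^m$, $u_1=e_1$ and $u_2=e_2$. Then $A_1=A_2\ge|B_2^m|\int_0^Rh^m$, where $|B_2^m|$ denotes the volume of the Euclidean unit ball of $\R^m$. The $q(n,p)$-convexity of $IK$ gives $2^{\delta}\le2^{Q_0}A_3/A_1$.

To bound $A_3$, consider a point $(r(e_1+e_2),z)\in K$ with $r>0$. Its $j$-th summand has the form $(y_je,z_j)$, where
$$
0\le y_j\le Rt_j^a,\qquad|z_j|\le at_jy_j^{1-p}-(a-1)y_j .
$$
For the two summands with $e=\pm e_1$, the numbers $y_j$ are $y$ and $y-r$ for some $y\ge r$. Their total weight $t$ is therefore at least $\beta r^p$, and their contribution to $|z|$ is at most
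$$
k(t)=\sup_{y\ge r}\big[aty^{1-p}-(a-1)(2y-r)\big]=\begin{cases}atr^{1-p}-(a-1)r,&t\le2r^p,\\2^{1-a}t^a+(a-1)r,&t\ge2r^p.\end{cases}
$$
The same holds for the other two summands. Hence $2\beta r^p\le1$. Since $k$ is increasing and convex, $|z|\le k(\beta r^p)+k(1-\beta r^p)$.

Put $v=2r^p$, $v_0=2/(2+\beta)$, and
$$
g(v)=h(v^a)=v^a+av^{a-1}(1-v),\qquad w(v)=(1-\beta v/2)^a+a\beta v^a/2 .
$$
The last bound reads $|z|\le2^{1-a}w(v)$ for $v\le v_0$, and $|z|\le2^{1-a}g(v)$ for $v_0\le v\le1/\beta$. Integrating, we obtain
\begin{equation}\label{ex}
2^{\delta(n,p)}\le1+\frac{\int_0^{v_0}(w^m-g^m)\,av^{a-1}dv}{\int_0^Rh^m\,dr}.
\end{equation}
The function $w$ is convex, $w(0)=1$ and $w(v_0)=g(v_0)<1$. So $w<1$ on $(0,v_0]$. We now make three choices of $\beta$.

\smallskip
1) Let $\beta=1-p$. By concavity of $h$, the denominator in \eqref{ex} is at least $R/(m+1)\ge1/(2\ka)$. The numerator is at most
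$$
m\int_0^1(1-h)\,dr=\frac{m(1-p)}{2(2-p)}\le\frac\ka2 .
$$
Thus $2^\delta\le1+\ka^2$, which proves the first assertion for $\ka\le2$.

\smallskip
2) Let $\beta=1$, so that $R=1$ and $v_0=2/3$. For $v\le2/3$ put $u=1-v/2$. Since $v\le u$, we have $w(v)\le g(u)$. Therefore
$$
2^\delta-1\le\frac{2\int_{2/3}^1g(u)^m(2-2u)^{a-1}du}{\int_{2/3}^1g(u)^mu^{a-1}du}
\le\frac{2\int_{2/3}^1(2-2u)^{a-1}du}{\int_{2/3}^1u^{a-1}du}=\frac{(2/3)^a}{1-(2/3)^a}.
$$
The middle step is Chebyshev's integral inequality: $g$ increases on $[2/3,1]$, while $(2-2u)/u$ decreases. This proves the second assertion.

Keep $\beta=1$ and suppose that $\ka>2$. With $x=v/u\le1$,
$$
w(v)=\frac{1+ax^a/2}{(1+x/2)^a}\le\Big(\frac{1+x^a/2}{1+x/2}\Big)^a\le e^{-a(x-x^a)/3}.
$$
If $v\le1/3$, then $v\le x\le\sqrt v$, so $x-x^a\ge v(1-v^{(a-1)/2})$. If $v\ge1/3$, then $w(v)\le g(5/6)\le e^{-c(a-1)}$. In both cases
$$
w(v)^m\le\exp\big(-cav\min\{m,\ka\log(1/v)\}\big).
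$$
The right-hand side is at most $e^{-caNv}$ for $v\le\ka^{-1/2}$, and at most $e^{-ca\sqrt\ka}\le C^aN^{-a}$ for $\ka^{-1/2}\le v\le2/3$. So the numerator in \eqref{ex} is at most $C^aN^{-a}$. On $[1/2,1]$ we have $h(r)\ge1-2(1-p)(1-r)^2$. Hence $h^m\ge1/2$ on $[1-1/(2\sqrt\ka),1]$, and the denominator is at least $1/(4\sqrt\ka)$. The first assertion follows.

\smallskip
3) Fix $p$ and $\beta\in(1-p,1)$, and let $n\to\infty$. We have $h''(1)=-(1-p)$, and $w(v)=1-a\beta v/2+o(v)$ as $v\to0$. By Laplace's method,
$$
\int_0^Rh^m\,dr\sim\sqrt{\frac{2\pi}\ka},\qquad\int_0^{v_0}w^m\,av^{a-1}dv\sim R\,\Gamma(a+1)\Big(\frac{2p}m\Big)^a .
$$
By \eqref{ex}, $\limsup n^{a-1/2}\delta\le RC_p$. It remains to let $\beta\to1$.
\end{proof}

\section{Exact asymptotics in high dimensions}

\begin{theorem}\label{th:asymp}
For every $p\in(0,1)$,
$$
\lim_{n\to\infty}n^{\frac1p-\frac12}\,\delta(n,p)=\frac{(2p)^{1/p}\,\Gamma(1+1/p)}{\log2}\sqrt{\frac{1-p}{2\pi}} .
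$$
\end{theorem}

Only the lower bound remains to be proved. Fix $p$ and let $\Delta=\delta(n,p)+m^{-a}$, which tends to $0$ by Theorem \ref{th:upper}. By the definition of $\delta$, for each large $n$ there are $K,v_1,v_2$ for which $A_3<A$, in the notation of Section 2. In particular, Lemma \ref{le:conc} applies. All limits below are taken as $n\to\infty$.

We need a sharp lower bound for the height of $f_2$. It reflects the fact that equality in the Pr\'ekopa--Leindler inequality forces log-concavity (see \cite{Du}, and \cite{BB} for stability). We give a direct argument, which ends with the familiar Gaussian bound for the maximum of a uniformly log-concave density.

\begin{lemma}\label{le:gauss}
Let $M=\theta_2^{a\ka}\sup_{s\ge1}f_2(s)/(A\sqrt\ka)$. Then $\liminf M\ge1/\sqrt{2\pi}$.
\end{lemma}

\begin{proof}
Suppose that $M\le M_0<1/\sqrt{2\pi}$ along a subsequence. Put $\theta_3=1$. On the $i$-th ray, $i=1,2,3$, replace $r$ by the coordinate $x$ defined by
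$$
(\theta_ir^p)^{-1}=y(x):=1-px/\sqrt\ka .
$$
Let $\mu_i$ be the image of the measure $\theta_i^Qf_i(r)\,dr/A$. Then $\mu_1,\mu_2$ are probability measures and $\mu_3(\R)<1$. Since $Q-a=a\ka-\Delta$ and $\theta_i\ge c$, the density of $\mu_i$ is
\begin{equation}\label{dens}
\varphi_i(x)=\frac{\theta_i^{Q-a}f_i(r)}{A\sqrt\ka\,y(x)^{a+1}}=(1+o(1))\frac{\theta_i^{a\ka}f_i(r)}{A\sqrt\ka},
\end{equation}
uniformly for bounded $x$.

The points $r_1(t),r_2(t),r_3(t)$ have coordinates
$$
X_i(t)=a\sqrt\ka\,(1-e^{-\xi_i(t)})\quad(i=1,2),\qquad X_3=\theta_1X_1+\theta_2X_2 .
$$
By \eqref{conc}, these increasing functions are bounded on compact subsets of $(0,1)$, uniformly in $n$. By \eqref{close}, $X_1-X_2\to0$ in measure. Using Helly's theorem, we pass to a subsequence along which $\theta_i\to\vartheta_i\in(0,1)$ for $i=1,2$, and $X_1,X_2,X_3$ converge almost everywhere to the same finite function $X$. Let $\mu$ be the distribution of $X$ under Lebesgue measure on $(0,1)$. Then $\mu_1,\mu_2\to\mu$ weakly. As $G\ge2^{-\Delta}$, the measure $\mu_3$ dominates $2^{-\Delta}$ times the distribution of $X_3$. Its mass is less than $1$, so $\mu_3\to\mu$ as well. On the second ray, bounded values of $x$ correspond to $r=(1+o(1))\theta_2^{-a}>1$. Thus, by \eqref{dens}, $\mu$ has a density bounded by $M_0$.

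We claim that, for compact intervals $I_1,I_2$ at distance $d$ from each other,
\begin{equation}\label{ulc}
\mu(\vartheta_1I_1+\vartheta_2I_2)\ge e^{\vartheta_1\vartheta_2d^2/2}\mu(I_1)^{\vartheta_1}\mu(I_2)^{\vartheta_2}.
\end{equation}
We may assume that $\mu(I_1),\mu(I_2)>0$. Take $x_i\in I_i$ with $\varphi_i(x_i)>0$, and let $x_3=\theta_1x_1+\theta_2x_2$ and $y_i=y(x_i)$. Put
$$
S=\sum_{i=1}^2\theta_i(y_i/y_3)^a,\qquad\nu_i=\theta_i(y_i/y_3)^a/S=\theta_i+o(1).
$$
Since $a(a-1)p^2/\ka=1/m$, Taylor's formula gives
$$
S=1+\frac{\theta_1\theta_2(x_1-x_2)^2}{2m}+O(m^{-3/2}).
$$
Apply \eqref{bm} with weights $\theta_iy_i/y_3$, and then the arithmetic-geometric mean inequality with weights $\nu_i$. At the corresponding points of the three rays this yields $f_3\ge S^m(\theta_1^{a\ka}f_1)^{\nu_1}(\theta_2^{a\ka}f_2)^{\nu_2}$. Hence, uniformly in $x_1,x_2$,
$$
\varphi_3(x_3)\ge(1-o(1))\,e^{\theta_1\theta_2d^2/2}\varphi_1(x_1)^{\nu_1}\varphi_2(x_2)^{\nu_2}.
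$$
Now let $x_i=x_i(t)$, $0<t<1$, be the quantile function of the normalized restriction of $\mu_i$ to $I_i$, so that $\varphi_i(x_i)x_i'=\mu_i(I_i)$. We have $x_3'\ge(1-o(1))(x_1')^{\nu_1}(x_2')^{\nu_2}$. Integrating $\varphi_3(x_3)x_3'$ over $(0,1)$ and passing to the limit, we get \eqref{ulc}.

Fix $\eps>0$ and set $\varphi(x)=\mu([x-\eps,x+\eps])/(2\eps)$. This is a continuous probability density, bounded by $M_0$ and vanishing at infinity. Let $x_0$ be a point where it is maximal, and let $V(x)=\log(\varphi(x_0)/\varphi(x_0+x))\in[0,\infty]$. By \eqref{ulc},
$$
V(x)\ge\vartheta_1^{-1}V(\vartheta_1x)+\frac{\vartheta_2}2(|x|-2\eps)_+^2 .
$$
Iterating, we find
$$
V(x)\ge V_\eps(x):=\frac{\vartheta_2}2\sum_{j\ge0}\vartheta_1^{-j}(\vartheta_1^j|x|-2\eps)_+^2 .
$$
Thus $1\le M_0\int e^{-V_\eps}$. As $\eps$ decreases to $0$, $V_\eps(x)$ increases to $x^2/2$. So $1\le M_0\sqrt{2\pi}$, a contradiction.
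\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asymp}]
Let $\eta=2e^{-c\ka}$ be the smallest value allowed in \eqref{conc}. Then $r_3(\eta)^{-p}=\sum\theta_ie^{-\xi_i(\eta)}\le C$, and $\rho:=r_1(1/2)=(1+o(1))\theta_1^{-a}$. So there is $b>0$, independent of $n$, such that $b\le r_3(\eta)$ and $b\le2^{-a}\min\{1,\rho\}$.

For $0\le r\le b$ let $\la=(r/\rho)^p\le1/2$ and $r'=r/(1-\la)^a\le1$. Then $ru_3=(1-\la)^ar'u_2+\la^a\rho u_1$. By \eqref{bm2} and \eqref{mon},
$$
f_3(r)\ge\big(1-(r/\rho)^p\big)^{am}\,2^{-a\ka}\sup_{s\ge1}f_2(s).
$$
The integral of the first factor over $[0,b]$ is $(1+o(1))\rho\,\Gamma(a+1)(am)^{-a}$. Therefore
$$
\frac{F_3(b)}A\ge(1-o(1))\,M\sqrt\ka\,\big[(2\theta_2)^{\ka}\theta_1\big]^{-a}\,\Gamma(a+1)(am)^{-a}.
$$
For $\ka\ge1$ we have $(2\theta_2)^\ka\theta_1\le2\theta_1\theta_2\le1/2$. By Lemma \ref{le:gauss},
$$
F_3(b)/A\ge(1-o(1))\,C_p\,m^{1/2-a}\log2 .
$$
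On the other hand,
$$
1>\frac{A_3}A\ge\frac{F_3(b)}A+(1-\eta)2^{-\Delta}\ge\frac{F_3(b)}A+1-\eta-\Delta\log2 .
$$
Since $\eta$ is exponentially small, $\Delta\ge(1-o(1))C_pm^{1/2-a}$. The same bound holds for $\delta(n,p)=\Delta-m^{-a}$.
\end{proof}

\section{Log-concave measures}

Let $\mu$ be a measure on $\R^n$ with an even log-concave density $\varphi$. Following \cite{KYZ}, define $I_\mu K$ by
$$
\|v\|_{I_\mu K}^{-1}=\int_{K\cap v^\perp}\varphi,\qquad v\in S^{n-1}.
$$

\begin{corollary}
If $K\subset\R^n$ is a symmetric $p$-convex body, then $I_\mu K$ is $q(n,p)$-convex. Thus the best exponent valid for all such $\mu$ and $K$ is the one described by Theorems \ref{th:main}--\ref{th:asymp}.
\end{corollary}

\begin{proof}
By \cite[Theorem 8]{KYZ}, the formula
$$
\|x\|_L^{-(n-1)}=(n-1)\int_0^{1/\|x\|_K}\varphi(rx)r^{n-2}dr
$$
defines a $p$-convex body $L$, which is clearly symmetric. As observed there, integration in polar coordinates gives $I_\mu K=IL$. So $I_\mu K$ is $q(n,p)$-convex. The case $\varphi\equiv1$ shows that no larger exponent works for all $\mu$.
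\end{proof}

\end{document}
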